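\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\Finf{\mathbb{F}_\infty}
\newcommand\VV{\mathfrak{V}}
\newcommand\WW{\mathfrak{W}}
\newcommand\Ab{\mathfrak{A}}
\newcommand\Gp{\mathfrak{G}}
\newcommand\Arch{{\cong_{\mathsf{ArGp}}}}
\newcommand\HKL[1]{{\cong^*_{3,#1}}}
\newcommand\rest{{\restriction}}
\newcommand{\set}[2]{\left\{#1 :\, #2\right\}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\SE}{SE}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

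\title[Archimedean groups and group laws]{Archimedean groups, group laws, and the Hjorth--Kechris--Louveau hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the position of the isomorphism relation for countable Archimedean ordered groups in the hierarchy of Hjorth, Kechris and Louveau. It is incomparable with $\cong^*_{3,0}$ and strictly below $\cong^*_{3,1}$, which answers a question of Calderoni, Marker, Motto Ros and Shani. More generally, we attach a translation problem to every variety of groups, and prove that Borel reducibility between these problems is exactly inclusion between the varieties. The trivial variety gives equality of countable sets of reals, the variety of Abelian groups gives isomorphism of Archimedean groups, and the variety of all groups gives $\cong^*_{3,1}$. Every variety other than the two extreme ones gives a relation incomparable with $\cong^*_{3,0}$. We apply these results to Bernoulli jumps and to the congruence of countable subsets of Euclidean spaces. The main tool is a Baire category argument which recovers group laws from a Borel reduction.
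\end{abstract}

\maketitle

\section{Introduction}

An ordered group is \emph{Archimedean} if the powers of each positive element are unbounded. By classical theorems of H\"older and Hion, such groups are the subgroups of $(\R,+)$, and the isomorphisms between them are dilations. Classifying the countable ones therefore means classifying certain countable sets up to the action of the multiplicative group $\R^+$. In this paper we show that the commutativity of this acting group is detected by Borel reducibility, and that it determines the complexity of the problem.

We first fix some notation. For equivalence relations $E$ and $F$ on standard Borel spaces, $E\le_B F$ means that some Borel map $f$ satisfies $x\mathrel{E}y\iff f(x)\mathrel{F}f(y)$. We write $\sim_B$ and $<_B$ for the associated equivalence and strict order, and $E^\N$ for the product of countably many copies of $E$. The Friedman--Stanley jumps $=^+_\R$ and $=^{++}_\R$ represent equality of countable sets of reals and of countable sets of such sets \cite{FS}. Hjorth, Kechris and Louveau \cite{HKL} found two intermediate relations,
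\[
{=^+_\R}<_B\HKL0<_B\HKL1<_B{=^{++}_\R},
\]
the second of which is the largest potentially $\boldsymbol\Sigma^0_4$ isomorphism relation.

Let $\Arch$ be the isomorphism relation on countable Archimedean groups. Calderoni, Marker, Motto Ros and Shani \cite{CMMS} showed that ${=^+_\R}\le_B\Arch\le_B\HKL1$. Their main theorem, proved with the symmetric model technique of \cite{Sha21}, is that $\Arch\not\le_B\HKL0$. At the end of \cite[Section~4]{CMMS} they ask whether $\HKL1$, or at least $\HKL0$, reduces to $\Arch$. Since then Poulin \cite{Pou} has studied finitely generated Archimedean groups, and Shani \cite{Sha26} has given a shorter proof that $\Arch\not\le_B{=^+_\R}$, but as far as we know the question has remained open. We answer both parts negatively and strengthen the original theorem.

\begin{thm}[Section~\ref{sec:irred}]\label{thm:main}
We have
\[
\HKL0\not\le_B(\Arch)^\N\qquad\text{and}\qquad\Arch\not\le_B(\HKL0)^\N .
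\]
In particular $\Arch$ and $\HKL0$ are incomparable, and
\[
{=^+_\R}<_B\Arch<_B\HKL1 .
\]
Moreover, $\HKL1\not\le_B(\Arch\times\HKL0)^\N$.
\end{thm}

Theorem~\ref{thm:main} says that $\Arch$ is none of the benchmarks of \cite{HKL}. To identify it we introduce a finer scale. For a standard Borel group $L$, let $T_L$ be the relation of equality up to left translation on countable subsets of $L\times\R$. Recall that a \emph{variety} is the class of all groups satisfying a given set of laws. For each variety $\VV$ there is a $\le_B$-largest relation $T_\VV$ among the $T_L$ with $L\in\VV$. For the trivial variety this is $=^+_\R$. Let $\Ab$ be the variety of Abelian groups, $\Gp$ the variety of all groups, and $\Finf$ the free group of countably infinite rank.

\begin{thm}[Section~\ref{sec:exact}]\label{thm:exact}
$\Arch\sim_B T_\Ab$, $\ \HKL1\sim_B T_\Gp$, and $\HKL0\sim_B T_{\Finf}$.
\end{thm}

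Thus $\Arch$ is the universal Abelian translation problem. Our central result decides all comparisons among the relations $T_\VV$ and $\HKL0$.

\begin{thm}[Section~\ref{sec:irred}]\label{thm:varieties}
For all varieties of groups $\VV$ and $\WW$:
\begin{enumerate}
\item $\VV\subseteq\WW\iff T_\VV\le_B T_\WW\iff T_\VV\le_B(T_\WW\times\HKL0)^\N$;
\item $\WW=\Gp\iff\HKL0\le_B T_\WW\iff\HKL0\le_B(T_\WW)^\N$.
\end{enumerate}
\end{thm}

So the partial order of all varieties, which has size continuum by Ol'shanskii \cite{Ols}, embeds into the interval from $=^+_\R$ to $\HKL1$. Apart from the endpoints, its image consists of relations incomparable with $\HKL0$. For example, the Abelian varieties of prime exponent give an infinite antichain below $\Arch$, and the varieties of nilpotent groups of class at most $c$ give an infinite chain above it.

For a countable group $\Gamma$, the relation $T_\Gamma$ is bireducible with the Bernoulli jump $(=^+_\R)^{[\Gamma]}$ of Clemens and Coskey \cite{CC}. These jumps lie below $\HKL0$, and the next result shows that even the one given by the integer Heisenberg group is too complicated for $\Arch$.

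\begin{thm}[Section~\ref{sec:jumps}]\label{thm:jumps}
Let $\Gamma$ be a finitely generated residually finite group. Then $(=^+_\R)^{[\Gamma]}\le_B\Arch$ if and only if $\Gamma$ is virtually Abelian.
\end{thm}

Finally, the gap between $\Arch$ and $\HKL1$ has a geometric interpretation. Let $C_n$ be the relation of congruence, under orientation preserving isometries, on the countable subsets of $\R^n$ which affinely span $\R^n$.

\begin{thm}[Section~\ref{sec:euclid}]\label{thm:euclid}
For every $n\ge3$,
\[
\Arch\sim_B C_1<_B C_2<_B C_n\sim_B\HKL1 .
\]
\end{thm}

The closest precedents for our irreducibility proof are the following. Shani \cite{Sha19} extracted group homomorphisms from Borel homomorphisms between Bernoulli jumps of countable Borel equivalence relations. Allison and Shani \cite{AS} obtained irreducibility to $=^+_\R$ from actions which permute generic objects in infinitely many finite blocks, and our test space is of a similar kind. Here the translating group in the target is uncountable, and the main work is to show that the translations produced by a reduction are nevertheless locally constant, in a uniform way.

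\section{Preliminary results}\label{sec:prelim}

\subsection{Translation relations}
A \emph{standard Borel group} is a standard Borel space with Borel group operations.

\begin{defn}
A \emph{pattern} on a standard Borel group $L$ is a nonempty countable set $X\subseteq L\times\R$. If $(g,r)\in X$, we call $r$ a \emph{color} of $g$. The projection of $X$ to $L$ is $\dom X$. For $c\in L$ let $cX=\set{(cg,r)}{(g,r)\in X}$, and write $X\simeq Y$ if $Y=cX$ for some $c\in L$. Two sequences in $(L\times\R)^\N$ are \emph{$T_L$-equivalent} if the patterns they enumerate are $\simeq$-equivalent.
\end{defn}

If $Y=cX$, then $c$ lies in the countable set $(\dom Y)(\dom X)^{-1}$, so $T_L$ is Borel. Colors may be taken from any standard Borel space, since it can be embedded in $\R$. We describe reductions as operations on countable sets. In each case an enumeration of the output is a Borel function of an enumeration of the input, and base points are chosen using the latter enumeration.

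For a variety $\VV$ and a standard Borel space $S$, let $F_\VV(S)$ be the free group of $\VV$ on $S$. Using the retractions which send some generators to $1$, one sees that each element belongs to $F_\VV(s)$ for a least finite $s\subseteq S$. Given a Borel linear order on $S$, the element is thus uniquely coded by an increasing $n$-tuple from $S$ and a member of the countable group $F_\VV(\{1,\dots,n\})$. This makes $F_\VV(S)$ a standard Borel group. Borel maps from $S$ to standard Borel groups in $\VV$ extend to Borel homomorphisms, and $F_\VV(S)$ embeds in $F_\VV(\R)$. We define
\[
T_\VV=T_{F_\VV(\R)}.
\]

\begin{lemma}\label{lem:basic}
Let $L$ and $M$ be standard Borel groups.
\begin{enumerate}
\item If $L$ is a Borel subgroup of $M$, then $T_L\le_B T_M$.
\item $T_L\times T_M\le_B T_{L\times M}$.
\item If $L\in\VV$, then $T_L\le_B T_\VV$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), an element of $M$ which translates one pattern on $L$ to another belongs to $L$. For (2), send $(X,Y)$ to $\set{((g,h),(r,s))}{(g,r)\in X,\ (h,s)\in Y}$.

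For (3), let $\pi\colon F_\VV(L)\to L$ be the canonical homomorphism. Given a pattern $X$ on $L$, the countable set $D=\set{g^{-1}h}{g,h\in\dom X}$ does not change when $X$ is translated. For $g\in\dom X$ put
\[
\tilde X_g=\set{(w,r)}{w\in F_\VV(D),\ (g\pi(w),r)\in X}.
\]
This pattern is unchanged if $(X,g)$ is replaced by $(cX,cg)$. Also $\tilde X_g=u\tilde X_h$, where $u$ is the generator indexed by $g^{-1}h$. Hence the class of $\tilde X_g$ depends only on the class of $X$. Conversely, applying $\pi$ to the first coordinates of $\tilde X_g$ gives $g^{-1}X$, so the class of $\tilde X_g$ determines that of $X$. Thus $T_L\le_B T_{F_\VV(L)}$, and we conclude by (1).
\end{proof}

\subsection{Baire category}
We write $\forall^*x$, or ``for generic $x$'', to mean ``for comeagerly many $x$''. The following facts are standard; see \cite[Sections~8, 16 and~21]{Kec}. Analytic sets have the Baire property, and $\forall^*$ preserves Borel sets. If countably many Borel sets cover a comeager subset of a Polish space, then a generic point belongs to one which is comeager in a neighborhood of that point. We use the Kuratowski--Ulam theorem in the following form.

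\begin{fact}\label{fact:KU}
Let a Polish group $G$ act continuously on a Polish space $U$. An analytic set $B\subseteq U$ is comeager if and only if $\forall^*p\in U\ \forall^*g\in G\ (gp\in B)$.
\end{fact}

\begin{fact}[Mycielski \cite{Myc}; see {\cite[19.1]{Kec}}]\label{fact:Myc}
Let $Y$ be a nonempty perfect Polish space and let $R_i\subseteq Y^{m_i}$ be comeager for $i\in\N$. There is a Cantor set $C\subseteq Y$ such that, for every $i$, all $m_i$-tuples of distinct points of $C$ belong to $R_i$.
\end{fact}

\section{The exact complexity of $\cong_{\mathsf{ArGp}}$}\label{sec:exact}

Theorem~\ref{thm:exact} is the conjunction of Propositions~\ref{prop:arch} and~\ref{prop:HKL} below.

\subsection{Archimedean groups}
By \cite[Lemma~2.2 and Proposition~3.1]{CMMS}, we may regard $\Arch$, up to Borel bireducibility, as the relation on nontrivial countable subgroups of $(\R,+)$ which identifies $G$ with $\lambda G$ for all $\lambda>0$. As in \cite[Section~4]{CMMS}, we use groups generated by monomials in independent reals.

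\begin{prop}\label{prop:arch}
$\Arch\sim_B T_\Ab$.
\end{prop}

\begin{proof}
The map $G\mapsto(G\cap\R^+)\times\{0\}$ reduces $\Arch$ to $T_{\R^+}$, and $T_{\R^+}\le_B T_\Ab$ by Lemma~\ref{lem:basic}.

Conversely, Fact~\ref{fact:Myc} provides Borel families $(t_r)_{r\in\R}$ and $(u_r)_{r\in\R}$ of positive reals which together are algebraically independent over $\Q$. Let $M$ be the multiplicative group they generate, and identify $F_\Ab(\R)$ with the subgroup generated by the $t_r$. The subring $\Z[M]$ of $\R$ is a ring of Laurent polynomials, so its units are the elements of $\pm M$. For a pattern $X$ on $F_\Ab(\R)$, let $G_X$ be the additive group generated by
\[
B_X=\set{wu_r^e}{(w,r)\in X,\ e\in\{1,2\}}.
\]
Then $G_{cX}=cG_X$, and $G_X\cap M=B_X$ because $M$ is linearly independent.

Suppose that $\lambda G_X=G_Y$ with $\lambda>0$. Both groups lie in $\Z[M]$ and meet $M$, so $\lambda,\lambda^{-1}\in\Z[M]$. Hence $\lambda\in M$ and $\lambda B_X=B_Y$. Take $(w,r)\in X$. The elements $\lambda wu_r$ and $\lambda wu_r^2$ of $B_Y$ have ratio $u_r$, which forces the first to be $w'u_r$ for some $w'\in F_\Ab(\R)$. Therefore $\lambda\in F_\Ab(\R)$ and $\lambda X=Y$.
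\end{proof}

\subsection{The Hjorth--Kechris--Louveau relations}
We follow the presentation in \cite[Section~3.2]{CMMS}. Put $\mathcal P^0(\N)=\N$ and $\mathcal P^1(\N)=\mathcal P(\N)$.

\begin{defn}[\cite{HKL}]
Let $k\in\{0,1\}$. An \emph{invariant for $\HKL k$} is a pair $(A,R)$, where $A$ is a countable set of countable subsets of $\mathcal P(\N)$ and $R\subseteq A\times A\times(\mathcal P^k(\N)\cap\mathrm{tc}(A))$ satisfies:
\begin{enumerate}
\item for all $b,b'\in A$ there is $r$ with $R(b,b',r)$;
\item for all $b$ and $r$ there is at most one $b'$ with $R(b,b',r)$.
\end{enumerate}
The relation $\HKL k$ is isomorphism of the countable structures coding such pairs. Two codes are equivalent exactly when they code the same pair.
\end{defn}

One passes in a Borel way between codes for $(A,R)$ and enumerations of $A$, of its members, and of $R$. The next proof adapts the familiar passage from countable Borel equivalence relations to shift actions of free groups \cite{FM,DJK}.

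\begin{prop}\label{prop:HKL}
$\HKL0\sim_B T_{\Finf}$ and $\HKL1\sim_B T_\Gp$.
\end{prop}

\begin{proof}
Let $F$ be the free group on $\mathcal P^k(\N)\times\mathcal P^k(\N)$. It is Borel isomorphic to $\Finf$ if $k=0$ and to $F_\Gp(\R)$ if $k=1$. We show that $T_F\sim_B\HKL k$.

Fix a Borel injection $e$ from $F\times\R$ to the infinite sets of even numbers, and a Borel injection $\ell\colon F\to\mathcal P^k(\N)$ whose values are sets of odd numbers when $k=1$. Given a pattern $X$ on $F$, let $N=\set{\ell(g^{-1}h)}{g,h\in\dom X}$ if $k=1$, and $N=\{\N\}$ if $k=0$. With $g,h$ ranging over $\dom X$, put
\[
b_g=e[g^{-1}X]\cup N,\qquad A=\{b_g\}_g,\qquad R=\{(b_g,b_h,\ell(g^{-1}h))\}_{g,h}.
\]
The set $N$ ensures that the third coordinates lie in $\mathrm{tc}(A)$. Condition (2) holds because $g^{-1}X$ and $g^{-1}h$ determine $h^{-1}X$. The invariant $(A,R)$ is unchanged when $X$ is translated, and it determines $X$ up to translation. So $T_F\le_B\HKL k$.

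Conversely, let $(A,R)$ be an invariant. We may assume that $A\ne\emptyset$, by sending the empty invariant to a point with a reserved color. Each generator $(r,s)$ of $F$ acts on $A$ as the partial injection
\[
b\cdot(r,s)=b'\iff R(b,b',r)\text{ and }R(b',b,s).
\]
Only countably many of these maps are nonempty, and any member of $A$ is sent to any other by one of them. For a reduced word $w\in F$, define $b\cdot w$ by composing these maps and their inverses from left to right. Cancelling a pair of letters in a word can only extend the corresponding partial map. Hence, if $b\cdot u=b'$, then $b\cdot(uw)=b'\cdot w$ for all $w$, with one side defined exactly when the other is.

For $b\in A$, let $\chi(b)$ consist of the following colors: $0$; $(1,t)$ for $t\in b$; $(2,r)$ whenever $R(b,b',r)$ for some $b'$; and $(3,r,t)$ whenever $R(b,b',r)$ for some $b'\ni t$. Clearly $\set{\chi(b)}{b\in A}$ determines $(A,R)$. Put
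\[
X_b=\set{(w,y)}{b\cdot w\text{ is defined and }y\in\chi(b\cdot w)}.
\]
If $b\cdot u=b'$ then $X_b=uX_{b'}$, so the class of $X_b$ depends only on $(A,R)$. The nonempty vertical sections of any translate of $X_b$ are exactly the sets $\chi(b')$ for $b'\in A$. Thus $(A,R)\mapsto X_b$ is a reduction.
\end{proof}

\section{Irreducibility results}\label{sec:irred}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:varieties}. Here is the idea. We take an inverse limit $K$ of countable groups and attach a generic countable set of reals to every basic coset. The group $K$ permutes these sets, and we identify two arrangements when they differ by an element $\gamma$ of a countable dense subgroup. A reduction to $T_L$ turns $\gamma$ into a translation $c\in L$. Since $c$ is a single point of a standard Borel space, it depends on only finitely many of the generic reals, and so it is locally constant along $K$. Once the size of the neighborhoods is made uniform in $\gamma$, the pairs $(\gamma,c)$ form a group, and the laws of $L$ can be pulled back to $K$.

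\subsection{A rigidity theorem}
Let $K$ be a Polish group with a neighborhood basis at $1$ consisting of open normal subgroups $K_0\supseteq K_1\supseteq\cdots$. Let $L$ be a standard Borel group, and let $L_0$ be a Borel subgroup of $L$ which belongs to a variety $\WW$. We consider a subgroup $M$ of $K$ in either of two situations:
\begin{enumerate}
\item[(A)] $M=K$, and $L_0$ has countable index in $L$;
\item[(B)] $K$ is compact, $M$ is finitely generated and dense, and $L_0=L$.
\end{enumerate}
Let $W_n$ be the closed subgroup generated by all $w(\bar x)$, where $w=1$ is a law of $\WW$ and $\bar x$ is a tuple from $K_n$. Then $W_n$ is normal in $K$, and $W_{n+1}\subseteq W_n\subseteq K_n$.

\begin{thm}\label{thm:rigid}
Assume (A) or (B).
\begin{enumerate}
\item If $T_M\le_B T_L$, then $K_n\in\WW$ for some $n$.
\item If $T_M\le_B(T_L)^\N$, then $\bigcap_n\Lambda W_n=\Lambda$ for some countable dense subgroup $\Lambda$ of $K$.
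\end{enumerate}
\end{thm}

\subsection{The test space}
Let $Q=\set{(n,C)}{n\in\N,\ C\in K/K_n}$, a countable set, and let
\[
\Omega=K^\N\times\R^{Q\times\N}.
\]
We write its points as $p=(a,z)$ and view them as functions on $I=\N\sqcup(Q\times\N)$. The \emph{rows} of $I$ are $\N$ and the sets $\{q\}\times\N$. A \emph{box} is a nonempty open product set in $\Omega$. Its \emph{support} is the finite set of coordinates which it restricts.

Two Polish groups of permutations of $I$ act continuously on $\Omega$, by $(\sigma p)(\iota)=p(\sigma^{-1}\iota)$. The first is the group $H$ of all permutations which preserve every row. For finite $J\subseteq I$, let $H_J$ be the pointwise stabilizer of $J$ in $H$. The second is $K$, which fixes the row $\N$ pointwise and acts on the rest by $k(n,C,i)=(n,kC,i)$. Every finite $J$ is fixed pointwise by some $K_m$, and this $K_m$ normalizes $H_J$.

For $p=(a,z)$, let $\Gamma_p$ be the group generated by $\set{a_j}{j\in\N}$ in case (A), and let $\Gamma_p=M$ in case (B). This countable group does not change under the actions of $H$ and $K$, and it is dense in $K$ for generic $p$. Define a pattern on $M$ by
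\[
Z(p)=\set{(\gamma,z(n,\gamma K_n,i))}{\gamma\in\Gamma_p,\ n,i\in\N}.
\]

\begin{lemma}\label{lem:Z}
For $h\in H$ and $\gamma\in\Gamma_p$ we have $Z(hp)=Z(p)$ and $Z(\gamma p)=\gamma Z(p)$. If $z$ is injective, $k\in K$ and $Z(kp)\simeq Z(p)$, then $k\in\Gamma_p$.
\end{lemma}

\begin{proof}
The first sentence is immediate from the definitions. Suppose that $Z(kp)=cZ(p)$. Comparing domains gives $c\in\Gamma_p$. Comparing the colors of $1$ and using the injectivity of $z$ gives $k^{-1}K_n=c^{-1}K_n$ for all $n$. So $k=c$.
\end{proof}

We need two standard lemmas, whose proofs we include. The first is a form of orbit continuity (cf.\ \cite[Chapter~3]{Hjo}). The second is the category version of the continuity lemma for the basic Cohen model (cf.\ \cite[Section~4.2]{CMMS}).

\begin{lemma}\label{lem:local}
Let $E$ be a Borel equivalence relation on $\Omega$ such that each $H$-orbit meets only countably many $E$-classes. There are Borel sets $D_J$, for finite $J\subseteq I$, whose union is comeager and such that any two points of $D_J$ in the same $H_J$-orbit are $E$-equivalent.
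\end{lemma}

\begin{proof}
Let $D_J=\set{p}{\forall^*h\in H_J\ (hp\mathrel{E}p)}$. If $h_0\in H_J$ and $p,h_0p\in D_J$, then for generic $h\in H_J$ the point $hp$ is equivalent to both $p$ and $h_0p$.

Now fix any $p$, and partition $H$ into countably many Borel sets according to the $E$-class of $hp$. A generic $h$ has a neighborhood $H_Jh$ in which its own piece is comeager, which means that $hp\in D_J$. By Fact~\ref{fact:KU}, $\bigcup_JD_J$ is comeager.
\end{proof}

\begin{lemma}\label{lem:01}
Let $J\subseteq I$ be finite, let $D\subseteq\Omega$ be Borel, and let $\phi$ be a Baire measurable map from $D$ to a standard Borel space. Suppose that $\phi$ is constant on the intersection of $D$ with each $H_J$-orbit. Then there is a comeager Borel set $C\subseteq\Omega$ such that $\phi(p)$ depends only on $p\rest J$ for $p\in D\cap C$.
\end{lemma}

\begin{proof}
By considering a countable separating family of Borel sets, we may assume that $\phi$ takes values in $\{0,1\}$. Choose open sets $O_0,O_1$ and a comeager Borel set $C$ with $O_\epsilon\cap C=\phi^{-1}(\epsilon)\cap C$. Suppose that $p_\epsilon\in O_\epsilon\cap C$ for $\epsilon=0,1$ and $p_0\rest J=p_1\rest J$. Take boxes $U_\epsilon$ with $p_\epsilon\in U_\epsilon\subseteq O_\epsilon$. As the rows are infinite, there is $h\in H_J$ such that the supports of $hU_0$ and $U_1$ meet only inside $J$. Then $hU_0\cap U_1\ne\emptyset$, so there is $p\in U_0\cap C$ with $hp\in U_1\cap C$. Now $\phi(p)=0$ and $\phi(hp)=1$, a contradiction.
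\end{proof}

\subsection{Recovering the laws}
In this subsection, $p\mapsto X(p)$ is a Borel assignment of enumerated patterns on $L$ to the points of $\Omega$, such that
\begin{equation}\label{eq:inv}
X(hp)\simeq X(p)\simeq X(\gamma p)\qquad\text{for all }p\in\Omega,\ h\in H,\ \gamma\in\Gamma_p .
\end{equation}
Our goal is to show that such an assignment has many more symmetries.

\begin{prop}\label{prop:key}
For generic $p$ there is $n$ such that, for every $\nu\in\Gamma_pW_n$,
\[
\forall^*k\in K\quad X(\nu kp)\simeq X(kp).
\]
\end{prop}

Write $X(p)=\set{f_l(p)}{l\in\N}$ with $f_l$ Borel. After translating each $X(p)$, we may assume that $1\in\dom X(p)$ for all $p$. Then
\begin{equation}\label{eq:norm}
X(p')=cX(p)\implies c^{-1}\in\dom X(p).
\end{equation}
By \eqref{eq:inv} and \eqref{eq:norm}, the map $X$ takes only countably many values on each $H$-orbit, and hence so does every $f_l$.

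\begin{lemma}\label{lem:countable}
For generic $p$ there is a countable set $S_p\subseteq L\times\R$ such that $X(kp)\subseteq S_p$ for generic $k\in K$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:local} to the relation $f_l(p)=f_l(p')$, and then Lemma~\ref{lem:01}. We obtain Borel sets $D_{l,J}$ on which $f_l(p)$ depends only on $p\rest J$, and such that $G=\bigcap_l\bigcup_JD_{l,J}$ is comeager. Let $S_p=\set{f_l(kp)}{l\in\N,\ k\in K,\ kp\in G}$. Each member of $S_p$ is determined by some $l$, some $J$, and the tuple $(kp)\rest J$. Since $K$ acts by permuting coordinates, this is a finite tuple of entries of $p$. So $S_p$ is countable, and the lemma follows from Fact~\ref{fact:KU}.
\end{proof}

For $\gamma\in K$ and $c\in L$, consider the Borel condition
\[
P_n(p,\gamma,c)\iff\forall^*k\in K_n\quad X(\gamma kp)=cX(kp).
\]
Note that $P_n$ implies $P_{n+1}$. Since translations of $K_n$ preserve category, the set
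\[
\Delta_n(p)=\set{(\gamma,c)\in K_n\times L_0}{P_n(p,\gamma,c)}
\]
is a subgroup of $K_n\times L_0$. Indeed, if $(\gamma,c),(\delta,d)\in\Delta_n(p)$, then for generic $k\in K_n$ we have $X(\gamma\delta kp)=cX(\delta kp)=cdX(kp)$ and $X(kp)=cX(\gamma^{-1}kp)$.

\begin{lemma}\label{lem:constant}
In case (A) fix $j\in\N$ and let $\gamma_p=a_j$. In case (B) let $\gamma_p$ be a fixed element of $M$. For generic $p$ there are $n\in\N$ and $c\in L$ with $P_n(p,\gamma_p,c)$.
\end{lemma}

\begin{proof}
The set $B$ of all $p$ with this property is analytic. Fix $p$ as in Lemma~\ref{lem:countable}. By \eqref{eq:inv} and \eqref{eq:norm}, the countably many Borel sets
\[
\set{k\in K}{X(\gamma_pkp)=cX(kp)},\qquad c^{-1}\in\dom S_p,
\]
cover a comeager subset of $K$. So for generic $k$, one of them is comeager in some $K_nk$. As $\gamma_{kp}=\gamma_p$, this says that $kp\in B$. Now apply Fact~\ref{fact:KU}.
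\end{proof}

The next lemma finds a single $n$ which works for densely many $\gamma$.

\begin{lemma}\label{lem:uniform}
For generic $p$ there is $n$ such that the projection of $\Delta_n(p)$ to $K_n$ is dense in $K_n$.
\end{lemma}

\begin{proof}
It suffices to show that every nonempty open $U_0\subseteq\Omega$ contains a box $V$ in which the conclusion holds generically.

Apply Lemma~\ref{lem:local} to the relation $X(p)=X(p')$. We get a finite set $J$ and a Borel set $D$, comeager in some box $U\subseteq U_0$, such that $X$ is constant on the intersection of $D$ with each $H_J$-orbit. This remains true if $J$ is enlarged, so we may assume that $J$ contains the support of $U$. Choose $m$ such that $K_m$ fixes $J$ pointwise. Then $U$ is $K_m$-invariant. The Borel set
\[
D^*=\set{p\in U}{\forall^*k\in K_m\ (kp\in D)}
\]
is $K_m$-invariant, and it is comeager in $U$ by Fact~\ref{fact:KU}.

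Suppose that $h\in H_J$ and $p,hp\in D^*$. For generic $k\in K_m$, the points $kp$ and $khp=(khk^{-1})kp$ lie in $D$ and in the same $H_J$-orbit, so $X(kp)=X(khp)$. Consequently, for such $h$ and $p$,
\begin{equation}\label{eq:transfer}
P_n(p,\gamma,c)\iff P_n(hp,\gamma,c)\qquad(n\ge m,\ \gamma\in K_m,\ c\in L).
\end{equation}

\emph{Case (A).} Fix $j\in\N\setminus J$. By Lemma~\ref{lem:constant}, there are $n\ge m$ and a coset $dL_0$ for which the analytic set
\[
B=\set{p\in D^*}{a_j\in K_m\text{ and }\exists c\in dL_0\ P_n(p,a_j,c)}
\]
is nonmeager. So $B$ is comeager in a box $V\subseteq U$. Increasing $n$ only enlarges $B$. Hence, shrinking $V$ and increasing $n$, we may assume that the $j$-th factor of $V$ is a coset $vK_n\subseteq K_m$.

A generic $p=(a,z)\in V$ has the following properties: $p\in B$; every tail of the sequence $a$ is dense in $K$; and $hp\notin V\setminus B$ for every transposition $h\in H$. Fix such a $p$, and $c_j\in dL_0$ with $P_n(p,a_j,c_j)$. Consider any $i\in\N$, outside $J\cup\{j\}$ and the support of $V$, such that $a_i\in vK_n$. Let $h\in H_J$ exchange $i$ and $j$. Then $hp\in V$, so $hp\in B$. By \eqref{eq:transfer}, there is $c_i\in dL_0$ with $P_n(p,a_i,c_i)$. Put $\gamma=a_j^{-1}a_i\in K_n$. For generic $k\in K_n$,
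\[
c_jX(\gamma kp)=X(a_j\gamma kp)=X(a_ikp)=c_iX(kp).
\]
Thus $(\gamma,c_j^{-1}c_i)\in\Delta_n(p)$. As $i$ varies, these elements $\gamma$ are dense in $K_n$.

\emph{Case (B).} Since $K$ is compact, $M\cap K_m$ has finite index in $M$, and so it has a finite symmetric generating set $\Sigma$. By Lemma~\ref{lem:constant}, there is $n\ge m$ for which the analytic set
\[
B=\set{p\in D^*}{\forall\sigma\in\Sigma\ \exists c\in L\ P_n(p,\sigma,c)}
\]
is comeager in some box $V\subseteq U$. By \eqref{eq:transfer}, Lemma~\ref{lem:01} applies to the characteristic function of $B$ on $D^*$. Let $C$ be the resulting comeager set. As $M$ is countable, we may shrink $C$ to be $M$-invariant.

Fix $p\in B\cap C$. For $\gamma\in M\cap K_m$ we have $\gamma p\in D^*\cap C$ and $(\gamma p)\rest J=p\rest J$, so $\gamma p\in B$. We show by induction on word length that for every $\gamma\in M\cap K_m$ there is $c$ with $P_n(p,\gamma,c)$. This is clear for $\gamma=1$. Assume $P_n(p,\gamma,c)$ and let $\sigma\in\Sigma$. Choose $d$ with $P_n(\gamma p,\sigma,d)$. The map $k\mapsto k'=\gamma k\gamma^{-1}$ is a homeomorphism of $K_n$, so for generic $k\in K_n$,
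\[
X(\sigma\gamma kp)=X(\sigma k'\gamma p)=dX(k'\gamma p)=dX(\gamma kp)=dcX(kp).
\]
This completes the induction. Hence the projection of $\Delta_n(p)$ contains $M\cap K_n$, which is dense in $K_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Take $p$ and $n$ as in Lemmas~\ref{lem:countable} and~\ref{lem:uniform}, with $\Gamma_p$ dense in $K$. We first show that the group
\[
N=\set{\gamma\in K_n}{(\gamma,1)\in\Delta_n(p)}
\]
is closed. For $s\in S_p$ let $B_s=\set{k\in K_n}{s\in X(kp)}$, and let $O_s$ be the largest open subset of $K_n$ in which $B_s$ is comeager. By Lemma~\ref{lem:countable}, an element $\gamma\in K_n$ belongs to $N$ if and only if $\gamma^{-1}B_s\mathbin{\triangle}B_s$ is meager for all $s\in S_p$. This is equivalent to $\gamma O_s=O_s$ for all $s\in S_p$. So $N$ is the intersection of the setwise stabilizers of the closed sets $K_n\setminus O_s$, and these stabilizers are closed.

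Let $w=1$ be a law of $\WW$. Evaluating $w$ in the group $\Delta_n(p)$ and using $L_0\in\WW$, we see that $w(\bar\gamma)\in N$ for every tuple $\bar\gamma$ from the projection of $\Delta_n(p)$. This projection is dense in $K_n$ and $N$ is closed, so $W_n\subseteq N$.

Now let $\nu\in W_n$ and $\gamma\in\Gamma_p$. Then $\nu'=\gamma^{-1}\nu\gamma\in W_n$, so for generic $k\in K_n$,
\[
X(\nu\gamma kp)=X(\gamma\nu'kp)\simeq X(\nu'kp)=X(kp)\simeq X(\gamma kp).
\]
The cosets $\gamma K_n$ with $\gamma\in\Gamma_p$ cover $K$, so the conclusion holds for $\nu\in W_n$. By \eqref{eq:inv} it holds for all $\nu\in\Gamma_pW_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
For (2), compose $Z$ with a reduction of $T_M$ to $(T_L)^\N$. This gives Borel maps $X_t$, for $t\in\N$, such that
\[
Z(p)\simeq Z(p')\iff\forall t\ \big(X_t(p)\simeq X_t(p')\big).
\]
Each $X_t$ satisfies \eqref{eq:inv} by Lemma~\ref{lem:Z}. Choose $p=(a,z)$ such that $z$ is injective, $\Lambda=\Gamma_p$ is dense, and the conclusion of Proposition~\ref{prop:key} holds for every $X_t$, say with $n=n_t$. Let $\nu\in\bigcap_t\Lambda W_{n_t}$. For generic $k\in K$ we have $X_t(\nu kp)\simeq X_t(kp)$ for all $t$, and thus $Z(\nu kp)\simeq Z(kp)$. Lemma~\ref{lem:Z}, applied to $kp$, gives $\nu\in\Lambda$. This proves (2).

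For (1), the same argument with a single map gives $W_n\subseteq\Lambda$ for some $n$. A countable Polish group is discrete, so $W_n\cap K_{n'}=\{1\}$ for some $n'\ge n$. Then $W_{n'}=\{1\}$, that is, $K_{n'}\in\WW$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:varieties} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:varieties}]
In both parts, the implications from left to right follow from Lemma~\ref{lem:basic} and Theorem~\ref{thm:exact}. It remains to show that the last condition implies the first.

(1) Suppose that $T_\VV\le_B(T_\WW\times\HKL0)^\N$ but $\VV\not\subseteq\WW$. There are a countable group $G\in\VV$ and a law $w=1$ of $\WW$ such that $w$ takes a value $g\ne1$ in $G$. Let $K=G^\N\in\VV$, and let $K_n$ consist of the sequences whose first $n$ entries are $1$. Let $L=F_\WW(\R)\times\Finf$, and let $L_0$ be its first factor. By Lemma~\ref{lem:basic} and Theorem~\ref{thm:exact}, $T_K\le_B(T_L)^\N$. Let $\Lambda$ be given by Theorem~\ref{thm:rigid}(2) in case (A).

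Every $\nu\in\{1,g\}^\N$ equals $w(\bar x)$ for some tuple $\bar x$ from $K$. Given $n$, choose a tuple $\bar\lambda$ from $\Lambda$ which agrees with $\bar x$ in the first $n$ coordinates. Let $\bar\lambda'$ and $\bar x'$ be the tuples from $K_n$ obtained by replacing these coordinates with $1$. Then
\[
w(\bar\lambda)^{-1}\nu=w(\bar\lambda')^{-1}w(\bar x')\in W_n .
\]
So the uncountable set $\{1,g\}^\N$ is contained in $\bigcap_n\Lambda W_n=\Lambda$, a contradiction.

(2) Suppose that $\HKL0\le_B(T_\WW)^\N$ and that $\WW$ has a nontrivial law $w=1$. Let $q_0<q_1<\cdots$ be the primes greater than $3$, and put
\[
K=\prod_i\PSL_2(\Z/q_i\Z),\qquad K_n=\prod_{i\ge n}\PSL_2(\Z/q_i\Z).
\]
The image $M$ of $\SL_2(\Z)$ in $K$ is finitely generated. It is dense because $\SL_2(\Z)$ maps onto $\SL_2(\Z/d\Z)$ for every $d$. The proof of Lemma~\ref{lem:basic}(3) reduces $T_M$ to the translation relation of the free group on the countable set $M$. Hence $T_M\le_B T_{\Finf}\le_B(T_\WW)^\N$. Let $\Lambda$ be given by Theorem~\ref{thm:rigid}(2) in case (B).

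Since $\PSL_2(\Z)$ contains free groups of every finite rank, $w$ takes a value other than $\pm1$ in $\SL_2(\Z)$. So $w$ takes a nontrivial value in all but finitely many factors of $K$. These factors are simple, and hence are generated by the values of $w$. It follows that $W_n=K_n$ for all large $n$. As $\Lambda$ is dense, $\Lambda=\bigcap_n\Lambda W_n=K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the identifications of Theorem~\ref{thm:exact}. The first irreducibility is Theorem~\ref{thm:varieties}(2) with $\WW=\Ab$. The second follows from Theorem~\ref{thm:varieties}(1) with $\VV=\Ab$ and $\WW$ trivial, and the last is Theorem~\ref{thm:varieties}(1) with $\VV=\Gp$ and $\WW=\Ab$. The strict inequalities hold because $\Ab$ lies strictly between the trivial variety and $\Gp$.
\end{proof}

\section{Bernoulli jumps}\label{sec:jumps}

For an equivalence relation $E$ on $Y$ and a countable group $\Gamma$, the jump $E^{[\Gamma]}$ of \cite{CC} relates $x,y\in Y^\Gamma$ if there is $\gamma\in\Gamma$ with $x(\gamma^{-1}\alpha)\mathrel{E}y(\alpha)$ for all $\alpha\in\Gamma$. So $(=^+_\R)^{[\Gamma]}$ is the translation relation on the patterns with domain $\Gamma$. By giving every point of $\Gamma$ an additional reserved color, we see that $(=^+_\R)^{[\Gamma]}\sim_B T_\Gamma$.

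\begin{prop}\label{prop:virt}
If $\Gamma$ is finitely generated and virtually Abelian, then $T_\Gamma\le_B T_\Ab$.
\end{prop}

\begin{proof}
Fix an Abelian normal subgroup $\Gamma_0$ of finite index. Every subgroup of $\Gamma$ is finitely generated, so the set $\mathrm{Sub}(\Gamma)$ of subgroups is countable. Let $X$ be a pattern on $\Gamma$ and let $O$ be the set of its translates. Below, $s$ ranges over the finite sets of colors occurring in $X$. For $Y\in O$ put
\[
Y_s=Y\cap(\Gamma\times s),\qquad\sigma(Y)=\{\Stab(Y_s)\}_s\subseteq\mathrm{Sub}(\Gamma),\qquad\tau_s(Y)=(s,Y_s,\sigma(Y)).
\]
Each $\tau_s(Y)$ is a point of a fixed standard Borel space.

Let $N_Y$ be the stabilizer of $\sigma(Y)$ under conjugation by $\Gamma$. The groups $N_Y\cap\Stab(Y_s)$ form a directed family which is closed under conjugation by $N_Y$. So they form a basis at $1$ for a group topology on $N_Y$, in which the closure of $\{1\}$ is $\Stab(Y)$. Let $\Theta_Y$ be the closure of $\Gamma_0\cap N_Y$. Then $\Theta_Y/\Stab(Y)$ is an Abelian group. Being closed and of finite index, $\Theta_Y$ is open, so $N_Y\cap\Stab(Y_s)\subseteq\Theta_Y$ for some $s$. Call such an $s$ \emph{good}. Translating $Y$ conjugates all of these groups, so goodness does not depend on $Y\in O$.

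Let $B$ be the Abelian group with generators $[Y]$, for $Y\in O$, and relations
\[
[\gamma Y]-[Y]=[\gamma Y']-[Y']\quad\text{whenever $\gamma\in\Gamma$, $s$ is good and }\tau_s(Y)=\tau_s(Y').
\]
We claim that $Y\mapsto[Y]$ is injective. The Abelian group $A=\Theta_X/\Stab(X)$ acts freely on $O$ by $(\gamma X)\cdot\theta=\gamma\theta X$, and this action commutes with that of $\Gamma$. If $s$ is good and $\tau_s(\gamma X)=\tau_s(\gamma'X)$, then $\gamma^{-1}\gamma'\in\Theta_X$, so $\gamma X$ and $\gamma'X$ are in the same $A$-orbit. Choose a transversal $O_0$ for the $A$-orbits, and let $\psi\colon O\to F_\Ab(O_0)\oplus A$ send $Y_0\cdot\theta$ to $(Y_0,\theta)$. Then $\psi$ is injective and $\psi(Y\cdot\theta)=\psi(Y)+(0,\theta)$. So $\psi$ respects the relations of $B$, which proves the claim.

Let $D$ be the countable set of all pairs $(\gamma,\tau_s(Y))$ with $\gamma\in\Gamma$, $Y\in O$ and $s$ good. It is a subset of a fixed standard Borel space $S$. By the relations of $B$, there is a homomorphism $\rho\colon F_\Ab(D)\to B$ sending $(\gamma,\tau_s(Y))$ to $[\gamma Y]-[Y]$. Note that $B$, $D$ and $\rho$ depend only on $O$, and that the range of $\rho$ contains $[Y]-[Y']$ for all $Y,Y'\in O$. Define a pattern on $F_\Ab(S)$, with colors in $\Gamma\times\R$, by
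\[
\tilde X=\set{(w,y)}{w\in F_\Ab(D),\ \exists Y\in O\ \big(y\in Y\text{ and }\rho(w)=[Y]-[X]\big)}.
\]
The presentation of $B$ can be enumerated in a Borel way, and so can $\tilde X$. Replacing $X$ by another member of $O$ translates $\tilde X$. By the claim, the nonempty vertical sections of $\tilde X$ are exactly the members of $O$. Thus $X\mapsto\tilde X$ is a reduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jumps}]
If $\Gamma$ is virtually Abelian, apply Propositions~\ref{prop:virt} and~\ref{prop:arch}. Conversely, suppose that $T_\Gamma\le_B T_\Ab$. The profinite completion $K$ of $\Gamma$ is metrizable because $\Gamma$ is finitely generated, and it contains $\Gamma$ as a dense subgroup by residual finiteness. By Theorem~\ref{thm:rigid}(1) in case (B), $K$ has an open Abelian subgroup. Its intersection with $\Gamma$ has finite index in $\Gamma$.
\end{proof}

We do not know what replaces this criterion for general groups.

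\begin{question}
For which countable groups $\Gamma$ is $(=^+_\R)^{[\Gamma]}$ Borel reducible to $\Arch$?
\end{question}

\section{Countable subsets of Euclidean spaces}\label{sec:euclid}

Let $\SE(n)$ be the group of orientation preserving isometries of $\R^n$, and let $\VV_n$ be the variety it generates.

\begin{prop}\label{prop:euclid}
$C_n\sim_B T_{\VV_n}$ for every $n\ge1$.
\end{prop}

\begin{proof}
Let $P\subseteq\R^n$ be countable and affinely spanning. By the Gram--Schmidt process, each positively oriented affine basis contained in $P$ determines an orthonormal affine frame, that is, an element of $\SE(n)$. The set $\Phi(P)$ of these elements is countable and nonempty, and $\Phi(cP)=c\Phi(P)$ for $c\in\SE(n)$. The map
\[
P\mapsto\set{(g,g^{-1}x)}{g\in\Phi(P),\ x\in P}
\]
is injective and equivariant. So $C_n\le_B T_{\SE(n)}\le_B T_{\VV_n}$.

For the converse, consider the connected real analytic manifold $\SE(n)\times(\R^n)^{n+2}$, and write its points as $r=(g_r,x_{r,0},\dots,x_{r,n+1})$. Consider the countably many equations, each in finitely many variables from this manifold, of the forms
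\[
w(\bar g)=1\qquad\text{and}\qquad|x_{r,i}-x_{r,i'}|^2=|x_{s,j}-w(\bar g)x_{s',j'}|^2\quad(i\ne i').
\]
Here $r,s,s'$ are variables, not necessarily distinct, and $w(\bar g)$ is a group word in the first coordinates of the variables. By analyticity, each equation holds either identically or on a nowhere dense set. Fact~\ref{fact:Myc} gives a Cantor set $C$ such that tuples of distinct points of $C$ satisfy only those equations which hold identically. We may also require that $x_{r,0},\dots,x_{r,n+1}$ affinely span $\R^n$ for every $r\in C$.

By the equations of the first form, the group $F$ generated by $\set{g_r}{r\in C}$ is a copy of $F_{\VV_n}(C)$, so $T_F\sim_B T_{\VV_n}$. Suppose that an equation of the second form holds identically. Its left side depends on both $x_{r,i}$ and $x_{r,i'}$, so $\{(s,j),(s',j')\}=\{(r,i),(r,i')\}$. Setting $x_{r,i}=x_{r,i'}$ then shows that $w(\bar g)=1$ identically.

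For a pattern $X$ on $F$ with colors in $C$, let
\[
P(X)=\set{gx_{r,i}}{(g,r)\in X,\ i\le n+1}.
\]
Clearly $P(cX)=cP(X)$ for $c\in F$. Suppose that $cP(X)=P(Y)$ for some $c\in\SE(n)$, and let $(g,r)\in X$. Write $cgx_{r,i}=h_ix_{s_i,j_i}$ with $(h_i,s_i)\in Y$. For $i\ne i'$ we have
\[
|x_{r,i}-x_{r,i'}|=|x_{s_i,j_i}-h_i^{-1}h_{i'}x_{s_{i'},j_{i'}}|,
\]
so $h_i=h_{i'}$ and $\{(s_i,j_i),(s_{i'},j_{i'})\}=\{(r,i),(r,i')\}$. Since there are at least three indices, $(s_i,j_i)=(r,i)$ for all $i$. Thus $cg$ and $h_0$ agree on an affinely spanning set, and $(cg,r)=(h_0,r)\in Y$. Hence $c\in F$ and $cX\subseteq Y$. By symmetry $cX=Y$, so $X\mapsto P(X)$ reduces $T_F$ to $C_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Since $\SE(1)=\R$, we have $\VV_1=\Ab$. The group $\SE(2)$ contains $\R$ and is metabelian but not Abelian, so $\Ab\subsetneq\VV_2\subsetneq\Gp$. For $n\ge3$ the group $\SE(n)$ contains a non-Abelian free group of rotations, so $\VV_n=\Gp$. Now apply Proposition~\ref{prop:euclid} and Theorems~\ref{thm:exact} and~\ref{thm:varieties}.
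\end{proof}

\begin{thebibliography}{CMMS23}

\bibitem[AS21]{AS}
Shaun Allison and Assaf Shani.
\newblock Actions of tame abelian product groups.
\newblock arXiv:2105.05144.

\bibitem[CC20]{CC}
John D. Clemens and Samuel Coskey.
\newblock New jump operators on equivalence relations.
\newblock arXiv:2008.06613.

\bibitem[CMMS23]{CMMS}
Filippo Calderoni, David Marker, Luca Motto Ros, and Assaf Shani.
\newblock Anti-classification results for groups acting freely on the line.
\newblock {\em Adv. Math.}, 418:108938, 2023. arXiv:2010.08049.

\bibitem[DJK94]{DJK}
Randall Dougherty, Steve Jackson, and Alexander S. Kechris.
\newblock The structure of hyperfinite Borel equivalence relations.
\newblock {\em Trans. Amer. Math. Soc.}, 341(1):193--225, 1994.

\bibitem[FM77]{FM}
Jacob Feldman and Calvin C. Moore.
\newblock Ergodic equivalence relations, cohomology, and von Neumann algebras. I.
\newblock {\em Trans. Amer. Math. Soc.}, 234(2):289--324, 1977.

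\bibitem[FS89]{FS}
Harvey Friedman and Lee Stanley.
\newblock A Borel reducibility theory for classes of countable structures.
\newblock {\em J. Symbolic Logic}, 54(3):894--914, 1989.

\bibitem[Hjo00]{Hjo}
Greg Hjorth.
\newblock {\em Classification and orbit equivalence relations}.
\newblock American Mathematical Society, 2000.

\bibitem[HKL98]{HKL}
Greg Hjorth, Alexander S. Kechris, and Alain Louveau.
\newblock Borel equivalence relations induced by actions of the symmetric group.
\newblock {\em Ann. Pure Appl. Logic}, 92(1):63--112, 1998.

\bibitem[Kec95]{Kec}
Alexander S. Kechris.
\newblock {\em Classical descriptive set theory}.
\newblock Springer-Verlag, 1995.

\bibitem[Myc64]{Myc}
Jan Mycielski.
\newblock Independent sets in topological algebras.
\newblock {\em Fund. Math.}, 55:139--147, 1964.

\bibitem[Ols70]{Ols}
A. Yu. Ol'shanskii.
\newblock On the problem of a finite basis of identities in groups.
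\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 34:376--384, 1970.

\bibitem[Pou24]{Pou}
Antoine Poulin.
\newblock Borel complexity of the isomorphism relation of Archimedean orders in finitely generated groups.
\newblock arXiv:2403.11326.

\bibitem[Sha19]{Sha19}
Assaf Shani.
\newblock Strong ergodicity around countable products of countable equivalence relations.
\newblock arXiv:1910.08188.

\bibitem[Sha21]{Sha21}
Assaf Shani.
\newblock Borel reducibility and symmetric models.
\newblock {\em Trans. Amer. Math. Soc.}, 374:453--485, 2021.

\bibitem[Sha26]{Sha26}
Assaf Shani.
\newblock Ergodicity as an obstruction to classification by higher-rank invariants.
\newblock arXiv:2610.40440.

\end{thebibliography}
\end{document}
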